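\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\ccn}{\mathsf{ccn}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\newcommand{\case}[1]{\medskip\noindent{\bf Case} #1.}

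\begin{document}

\title{The Optimal Bound for Characteristic Covering Numbers of Finite Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larsen, Shalev and Tiep bounded the characteristic covering number of a non-abelian finite simple group by $6$, and suggested that the optimal bound is $4$. We prove this. In particular, $w_1(G)w_2(G)w_3(G)w_4(G)=G$ for every non-abelian finite simple group $G$, provided that no $w_i$ is an identity of such a group. We also construct a word which shows that three factors do not suffice.
\end{abstract}

\maketitle

\section{Introduction}

In this paper all simple groups are finite and non-abelian. If $w$ is a non-trivial word, then $w(G)^2=G$ for every simple group $G$ which is large enough in terms of $w$ \cite{LST1}. Results which hold for {\it all} simple groups were first obtained for particular words, such as the commutator \cite{LOST} and certain powers \cite{GM,GLOST}. To treat general words, Larsen, Shalev and Tiep \cite{LST2} introduced the following notions.

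\begin{defn}
A \emph{characteristic collection} $S$ assigns to each finite group $G$ a non-empty subset $S(G)$, so that every homomorphism $G\to H$ maps $S(G)$ into $S(H)$. It is \emph{ample} if $S(G)\ne\{1\}$ whenever $G$ is simple. The \emph{characteristic covering number} $\ccn(G)$ is the least $n$ such that $S_1(G)\cdots S_n(G)=G$ for all ample $S_1,\ldots,S_n$.
\end{defn}

The values of a word form a characteristic collection, and so do the solutions of $x^k=1$. The main theorem of \cite{LST2} states that $\ccn(G)\le 6$ for all simple $G$. The bound $4$ is given there for alternating and sporadic groups, and for groups of Lie type over fields which are large in terms of the rank. The authors suggest that $4$ may be the right bound in general. Malcolm \cite{M} had shown that it is the right bound for the collection defined by $x^2=1$. Our main result confirms their suggestion.

\begin{thmA}
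Every finite simple group $G$ satisfies $\ccn(G)\le 4$.
\end{thmA}

\begin{corB}
Let $w_1,\ldots,w_4$ be words, none of which is an identity of a finite simple group. Then $w_1(G)w_2(G)w_3(G)w_4(G)=G$ for every finite simple group $G$.
\end{corB}

Theorem A is sharp, since there are simple groups of involution width $4$. For words, the examples recalled in \cite{LST2} show only that two factors are not enough. In fact Corollary B is sharp too, even for a single word.

\begin{thmC}
There is a word $w$ in two letters which is not an identity of any finite simple group, and for which $w(G)^3\ne G$ when $G=\PSU_3(3)$.
\end{thmC}

As in \cite{LST2}, we produce elements of $S_1(G)S_2(G)$ from subgroups $\PSL_2(r)$. We cannot follow that paper in passing from $\PSL_2(r)$ to $\SL_2(r)$. This step is harmless for words, but an ample collection may have $S(\SL_2(r))=\{\pm1\}$, as the collection $x^2=1$ does for odd $r$. We therefore work only with homomorphisms from simple groups. The results of \cite{LST2} that we quote do not involve this step.

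To cover $G$ with two of the resulting sets we use the method of Ellers and Gordeev \cite{EG}, which reduces the problem to a Levi subgroup of type $A$. Liao, Wang and Zhang \cite{LWZ} have recently applied this method to Thompson's conjecture over small fields. Here the elements at our disposal are often irreducible in the Levi subgroup, and we need a factorization theorem for such matrices over every finite field (Proposition~\ref{rich}). Five small exceptional groups are treated by characters. No new machine computations are needed.

\section{Preliminaries}

We first record the cases of Theorem A which we take from the literature.

\begin{lem}\label{known}
We have $\ccn(G)\le4$ if the simple group $G$ is alternating, sporadic, or one of $\PSL_2(q)$, ${}^2B_2(q)$, $\PSL_3(q)$, $\PSU_3(q)$, ${}^2F_4(2)'$.
\end{lem}

\begin{proof}
For alternating and sporadic groups see \cite[Propositions 5.1 and 5.3]{LST2}. In the other groups, any five non-trivial conjugacy classes have product $G$, by \cite[p.~2]{AH}, \cite[Corollary 1.9]{O} and the proof of \cite[Theorem 4.2]{LST2}. Hence the product of any four contains $G\smallsetminus\{1\}$.
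\end{proof}

\begin{defn}
Let $H$ be simple and $a,b\in H\smallsetminus\{1\}$. An \emph{$(a,b)$-product} in a finite group $G$ is an element $\varphi(a)\psi(b)$, where $\varphi,\psi\colon H\to G$ are homomorphisms. An element is \emph{$H$-good} if it is an $(a,b)$-product for all such $a,b$. It is \emph{good} if it is $H$-good for some $H$.
\end{defn}

The order of $a$ and $b$ is immaterial. Inverses and homomorphic images of $H$-good elements are $H$-good, and so is a product of $H$-good elements of two commuting subgroups. An $H$-good element is $H_0$-good for every simple $H_0\le H$. A good element lies in $S_1(G)S_2(G)$ for all ample $S_1,S_2$, as one sees by taking $a\in S_1(H)$ and $b\in S_2(H)$. Thus $\ccn(G)\le4$ if every element of $G$ is a product of two good elements.

\begin{lem}\label{trace}
Let $a,b,s\in\SL_2(r)$ be non-central, with $s$ semisimple. Then $s$ is a product of $\GL_2(r)$-conjugates of $a$ and $b$, unless $s$ is non-split and, for some $\epsilon=\pm1$, one of $\epsilon a,\epsilon b$ is unipotent and the other has trace $\tr s$.
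\end{lem}

\begin{proof}
Every triple in $\F_r^3$ has the form $(\tr A,\tr B,\tr AB)$ with $A,B\in\SL_2(r)$ \cite{Mac}. This settles the case where $a,b$ are semisimple. Otherwise we may take $a=\epsilon\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ with any $c\ne0$, and then $\tr ab=\epsilon(\tr b+cb_{21})$. By conjugating $b$ we can always make $b_{21}\neq0$, and we can make $b_{21}=0$ if $b$ is split.
\end{proof}

\begin{lem}\label{SL2}
Let $r\ge4$ and $H=\PSL_2(r)$.
\begin{enumerate}[\rm(i)]
\item Every semisimple element of $H$ is $H$-good.
\item Let $r_1,r_2$ be powers of $r$, and let $\varphi\colon\SL_2(r_1)\times\SL_2(r_2)\to G$ be a homomorphism which kills $(-1,-1)$. Let $s_i\in\SL_2(r_i)$ be non-central and semisimple, with $s_1$ split, and with $s_2$ split or of non-zero trace. Then $\varphi(s_1,s_2)$ is $H$-good.
\item If $r$ is odd, every unipotent element of $H$ is an $(a,b)$-product, unless $a,b$ are both involutions and $r\equiv3\pmod4$.
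\end{enumerate}
\end{lem}

\begin{proof}
Lift $a,b$ to $\SL_2(r)$ and apply Lemma~\ref{trace}. In its exceptional case, $\pm s$ is conjugate to one of $a,b$, and we use the trivial homomorphism for the other. This proves (i), and also (ii) for even $r$, one factor at a time.

Let $r$ be odd. In (ii) the exception can arise only for $s_2$, and since $\tr s_2\neq0$ it is removed by changing the sign of the lift of $a$. Each $\GL_2(r_1)\times\GL_2(r_2)$-conjugate of the diagonal embedding of $\SL_2(r)$, followed by $\varphi$, factors through $H$. This gives (ii).

In (iii) we may assume that $a,b$ are semisimple. Apply Lemma~\ref{trace} to a unipotent $u\ne1$ and $b^{-1}$, with target $a$. After changing the sign of $b$ if necessary, the exception remains only if $a$ is non-split and $\tr a=\tr b=0$.
\end{proof}

We turn to products of classes in $\GL_n(q)$, $n\ge2$. A matrix is called (ir)reducible if its characteristic polynomial is. We identify $\lambda\in\F_{q^n}^\times$ with the matrix of multiplication by $\lambda$. Two facts about cyclic vectors $u\in\F_q^k\smallsetminus\{0\}$ will be used.
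\begin{enumerate}
\item[(C1)] If $u$ is cyclic for $C$, the entries of $\adj(t-C)u$ form a basis of the polynomials of degree less than $k$. Moreover $u$ is cyclic for every $C+uz^T$, and these matrices have all possible characteristic polynomials.
\item[(C2)] The proportion of $C\in\GL_k(q)$ for which $u$ is cyclic is $(q^k-q^{k-1})/(q^k-1)>1/2$. Hence any two translates of sets of this kind meet.
\end{enumerate}
The first is standard. The second follows by choosing $Cu,\ldots,C^ku$ in turn.

Fix $0<k<n$, and write matrices in blocks of sizes $k$ and $n-k$. Call
$$C=\begin{pmatrix}C_1&*\\uw^T&C_2\end{pmatrix}$$
\emph{linked} if $u$ is cyclic for $C_2$ and $w$ is cyclic for $C_1^T$. For $v_Z=\left(\begin{smallmatrix}1&Z\\0&1\end{smallmatrix}\right)$, the formula for the determinant of a rank one perturbation gives
\begin{equation}\label{link}
\det(t-v_ZC)=\det(tv_Z^{-1}-C)=\det(t-C)-t\,w^T\adj(t-C_1)\,Z\,\adj(t-C_2)u.
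\end{equation}
By (C1), if $C$ is linked then every monic polynomial of degree $n$ with constant term $\det(-C)$ is the characteristic polynomial of some $v_ZC$.

Part (i) of the next proposition is proved by Gow's argument \cite{Gow}. Part (ii) is essentially a theorem of Nielsen, stated in \cite[\S2.3]{LWZ}, which extends results of Lev \cite{Lev} and of B\"unger and Nielsen \cite{BN}. We include a short proof for finite fields.

\begin{prop}\label{GL}
Let $X,Y\in\GL_n(q)$ be regular semisimple, and let $M$ be non-scalar with $\det M=\det XY$. Then $M$ is a product of conjugates of $X$ and $Y$ in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $M$ is semisimple.
\item $X$ or $Y$ is reducible.
\item The characteristic polynomial of $M$ has two distinct irreducible factors.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $K$ be the class of $M^{-1}$, and let $p$ be the characteristic, so that $p$ divides $|K|$. By the Frobenius formula we need $\sum_\chi\chi(X)\chi(Y)\omega_\chi\ne0$, where $\omega_\chi=|K|\chi(M^{-1})/\chi(1)$. We work modulo a prime ideal over $p$. Apart from the $q-1$ twists of the Steinberg character, every $\chi$ lies in a $p$-block of full defect \cite{Hu}. Such a block contains a character of $p'$-degree, so $\omega_\chi\equiv0$. The remaining terms add up to $\pm(q-1)|K|_{p'}\not\equiv0$.

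(ii) Say $X$ is reducible, with characteristic polynomial $f_1f_2$, where $\deg f_1=k$. By (i) we may assume that the minimal polynomial of $B=M^{-1}$ is reducible, of degree $d$, say. Write $\F_q^n=V_1\oplus V_2$ as a $B$-module, with $V_1$ cyclic of dimension $d$ and generated by $e$. The composition factors of $V_2$ have dimension less than $d$. So $V_2$ has a submodule $W_0$ of dimension $k-j$ with $0<j<d$. Then $W=W_0+\langle e,\ldots,B^{j-1}e\rangle$ has dimension $k$, and $W+BW$ has dimension $k+1$. In a suitable basis, therefore, $B$ has diagonal blocks $B_1,B_2$ and lower left block $uw^T\ne0$.

Since $B$ is invertible, so is some $B_2'=B_2+uz^T$. By (C2) there is $D_2$ such that $u$ is cyclic for $B_2'D_2$ and $u'=(B_2')^{-1}u$ is cyclic for $D_2$. By (C1), adding a suitable $u'y^T$ to $D_2$ preserves this and makes its characteristic polynomial $f_2$. Also by (C1), $u$ is cyclic for $B_2D_2$. In the same way we find $D_1$ with characteristic polynomial $f_1$ such that $w$ is cyclic for $B_1^TD_1^T$. With $D=\diag(D_1,D_2)$, the matrix $DB$ is linked. Thus some $v_ZDM^{-1}$ is conjugate to $Y^{-1}$, while $v_ZD$ is conjugate to $X$.

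(iii) Write $M=\diag(M_1,M_2)$, where the blocks have coprime characteristic polynomials. Fix $u,w\ne0$. By (C2) there are invertible $B_1,B_2$ such that $u$ is cyclic for $B_2$ and $B_2M_2$, and $w$ is cyclic for $B_1^T$ and $B_1^TM_1^T$. By (C1) we may assume that $\det B_1\det B_2=\det Y^{-1}$. Both $B=\left(\begin{smallmatrix}B_1&0\\uw^T&B_2\end{smallmatrix}\right)$ and $MB$ are linked. So some $v_ZB$ is conjugate to $Y^{-1}$, and some $v_{Z'}MB$ is conjugate to $X$. Finally $(v_{Z'}MB)(v_ZB)^{-1}=v_{Z'}Mv_Z^{-1}$ is conjugate to $M$.
\end{proof}

The remaining matrices $M$ will be reduced to unipotent ones.

\begin{lem}\label{anti}
Let $1\le b\le c$, and let $h=\sum h_it^i\in\F_q[t]$ have degree at most $b+c-2$. There is a $b\times c$ matrix $Z$ of rank $b$ with $\sum Z_{ij}t^{i+j-2}=h$, unless $b=1$ and $h=0$, or $q=b=c=2$, $h_1=1$ and $h_0h_2=0$.
\end{lem}

\begin{proof}
The case $b=1$ is clear. If $b=c=2$, then $\det Z=h_0h_2-\delta(h_1-\delta)$ with $\delta=Z_{21}$ arbitrary. If $b=2<c$, the equation has $q^{c-1}$ solutions. Those of rank less than $2$ come from factorizations $h=(\alpha+\beta t)z(t)$, so there are at most $q+1$ of them.

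Let $b\ge3$. Put $Z_{11}=h_0$, $Z_{b1}=1$ and $Z_{bc}=h_{b+c-2}$, and fix the other entries of the first column and last row. The Schur complement of $Z_{b1}$ differs from the upper right $(b-1)\times(c-1)$ block by a fixed matrix. So the equation merely prescribes its antidiagonal sums, and we use induction. If $q=2$ and $b=c=3$, the middle sum is $h_2-1-h_0h_4-Z_{21}Z_{32}$, and we avoid the exception by making it $0$.
\end{proof}

\begin{lem}\label{unip}
Let $1\ne M\in\GL_n(q)$ be unipotent. Say that $(f,g)$ is \emph{realized} if there is a matrix $B$ such that $MB$ and $B$ have characteristic polynomials $f$ and $g$.
\begin{enumerate}[\rm(i)]
\item If $q>2$, every pair of distinct monic polynomials of degree $n$ with $f(0)=g(0)\ne0$ is realized.
\item If $q=2$ and $n\ge3$, some pair of primitive polynomials is realized.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M-1$ and $(M-1)^2$ have ranks $k$ and $k-b$, and put $c=n-k$. Then $1\le b\le c$. Choose a basis in which $M$ is upper triangular and the images of these two maps are spanned by initial segments. Then $M=v_ZD$ with $D=\diag(M_1,1_c)$. Every $Z$ whose last $b$ rows are independent gives a matrix $v_ZD$ of the same Jordan type, so we may choose $Z$ freely subject to this condition.

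Let $B$ be the companion matrix of $g$ with ones on the subdiagonal and the coefficients in the last column. Then $C=DB$ is upper Hessenberg with ones on the subdiagonal. So $C$ is linked, and the $i$th entry $P_i$ of $w^T\adj(t-C_1)$ is monic of degree $i-1$. By \eqref{link} we must solve
$$\sum_{i=1}^kP_iz_i=h,\qquad h:=\frac{\det(t-C)-f}{t},$$
in polynomials $z_i$ of degree less than $c$, the last $b$ of which are independent. A unitriangular change of the $z_i$ replaces $P_i$ by $t^{i-1}$ and preserves this condition.

If $k=b$, then $C=B$, and this is the problem of Lemma~\ref{anti} for $h'=h=(g-f)/t$. If $k>b$, the first $k-b$ terms give all polynomials of degree at most $n-b-2$. It then suffices to solve the problem of Lemma~\ref{anti} for a polynomial $h'$ whose top $b$ coefficients are those of $t^{n-b-1},\ldots,t^{n-2}$ in $h$, and whose other $c-1$ coefficients are at our disposal. In both cases the top coefficient is
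$$h'_{b+c-2}=\tr f-\tr g-\sigma,$$
where $\tr f$ is the sum of the roots of $f$ and $\sigma$ is the sum of the superdiagonal entries of $M_1$.

For (i) we only need $h'\ne0$. This is clear unless $b=c=1<k$. In that case $M_1$ is a single Jordan block, and we can change $\sigma$ by rescaling the first basis vector.

For (ii), there are primitive polynomials of degree $n$ over $\F_2$ with either trace \cite{Co}. So we can make the top coefficient $1$. Only $b=c=2$ remains, and it suffices to have $h'_0=1$. If $k>b$ we may choose this. If $k=b$, then $n=4$ and $\{f,g\}=\{t^4+t+1,\,t^4+t^3+1\}$, so $h'=1+t^2$.
\end{proof}

Call a set $\cX$ of regular semisimple elements of $\GL_n(q)$ \emph{rich} if every non-scalar $M\in\SL_n(q)$ equals $XY^{-1}$ for some conjugates $X,Y$ of elements of $\cX$.

\begin{prop}\label{rich}
A set $\cX$ of regular semisimple elements of $\GL_n(q)$ is rich in each of the following cases.
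\begin{enumerate}[\rm(a)]
\item $\cX$ contains a reducible matrix.
\item $n$ is prime, $q>2$, and $\cX$ contains two non-conjugate matrices with the same determinant.
\item $n\ge3$, and $\cX$ contains all generators of $A$ and of $A^2=\{a^2\mid a\in A\}$, for some subgroup $A\le\F_{q^n}^\times$ which contains the elements of norm $1$ over $\F_q$.
\end{enumerate}
\end{prop}

\begin{proof}
Proposition~\ref{GL} gives (a). In (b) and (c) it allows us to assume that $M$ has Jordan decomposition $su$, where $u\ne1$ and $\F_q[s]$ is a field $\F_r$. We regard $u$ as an element of $\GL_d(r)$, where $r^d=q^n$ and $d\ge2$.

In (b) we have $r=q$ and $s^n=1$. Choose $X,Y\in\cX$ with the same determinant such that $X$ is not conjugate to $sY$. Now apply Lemma~\ref{unip}(i) to $u$ and the characteristic polynomials of $X$ and $sY$.

In (c), the case $r=2$ is Lemma~\ref{unip}(ii), so let $r>2$. As $\det M=1$, we have $s\in A$. Working in each Sylow subgroup of $A$, we can write $s=\lambda/\mu$, where $\lambda$ generates $A$ and $\mu$ generates $A$ or $A^2$. The kernel of the norm to $\F_r$ lies in $A$ and has order $N=(r^d-1)/(r-1)$. So the number of generators of $A$ with the same norm to $\F_r$ as $\lambda$ is $\phi(|A|)/\phi(|A|/N)\ge\phi(N)$.

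We claim that $\phi(N)>d$. If $d\ge3$, then $1,r,\ldots,r^{d-1},-1$ are distinct units modulo $N$. If $d=2$, then $r$ is a proper power, so $N=r+1\notin\{3,4,6\}$. This proves the claim. Hence some generator $\lambda'$ of $A$ has the same norm as $\lambda$ but is not conjugate to it over $\F_r$. By Lemma~\ref{unip}(i) there is $B\in\GL_d(r)$ conjugate to $\lambda$ such that $uB$ is conjugate to $\lambda'$. Then $M=(uB)(s^{-1}B)^{-1}$, and $s^{-1}B$ is conjugate to $\mu$.
\end{proof}

Now let $G$ be a quasisimple group of Lie type which is a central quotient of the simply connected version. An element of $G$ will be called good if its image in $G/Z(G)$ is good. Let $U,U^-$ be opposite maximal unipotent subgroups. Let $L$ be a standard Levi subgroup, let $Q\le U$ and $Q^-\le U^-$ be the corresponding unipotent radicals, and put $L_0=\langle U\cap L,U^-\cap L\rangle$. By the theorem of Ellers and Gordeev \cite[Theorem 3]{EG}, which holds over all finite fields, every non-central element of $G$ is conjugate into $U^-U$. It is therefore conjugate to an element
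\begin{equation}\label{gauss}
v^-lv,\qquad v^-\in Q^-,\quad l\in(U^-\cap L)(U\cap L),\quad v\in Q.
\end{equation}

\begin{lem}\label{levi}
Either of the following conditions implies $\ccn(G/Z(G))\le4$.
\begin{enumerate}[\rm(i)]
\item Every $l$ as in \eqref{gauss} equals $xy^{-1}$, where $x,y\in L$ are good in $G$ and $C_{Q^-}(x)=C_Q(y)=1$.
\item There are a group $\SL_n(r)\le\Gamma\le\GL_n(r)$, a homomorphism $\iota\colon\Gamma\to L$ which identifies $\SL_n(r)$ with $L_0$, an element $z\in L$ centralizing $\iota(\Gamma)$, and a rich set $\cX\subseteq\Gamma$, such that $z\iota(X)$ is good and regular semisimple in $G$ for all $X\in\cX$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), the $Q^-$-class of $x$ lies in $Q^-x$ and has the same size. So $v^-x$ is conjugate to $x$, and similarly $y^{-1}v$ is conjugate to $y^{-1}$. Thus $v^-lv$ is a product of two good elements.

In (ii), $l$ is trivial or non-scalar. The $\GL_n(r)$-class of a regular semisimple matrix is a single $\SL_n(r)$-orbit. So $l=xy^{-1}$, where $x,y$ are $L_0$-conjugates of elements $z\iota(X)$. A regular semisimple element commutes with no non-trivial unipotent element, so (i) holds.
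\end{proof}

The last lemma of this section will be used where regular elements are not available.

\begin{lem}\label{extra}
Let $E$ be a normal extraspecial subgroup of a finite group which centralizes $Z(E)$, and put $V=E/Z(E)$. Let $a,b$ be elements of this group with $C_V(ab)=0$. Suppose that $|C_V(a)||C_V(b)|<|V|$, or that $az\in a^E$ for some $1\ne z\in Z(E)$. Then $a^Eb^E\not\subseteq(ab)^E$.
\end{lem}

\begin{proof}
Let $\rho$ be a faithful irreducible representation of $E$, of degree $|V|^{1/2}$. Choose unitary operators $A,B$ which act on $\rho(E)$ as $a,b$ act on $E$. A relation $a^{w_1}b^{w_2}=(ab)^{w_3}$ amounts to a relation in $E$, so it also holds for $A$, $B$ and the $\rho(w_i)$. If $a^Eb^E\subseteq(ab)^E$, we take traces and average over $w_1,w_2$. Schur's lemma gives
$$\tr A\cdot\tr B=|V|^{1/2}\tr AB.$$
Now $|\tr A|^2$ is the trace of conjugation by $A$ on the matrix algebra. This algebra has a basis indexed by $V$, which $A$ permutes up to roots of unity. Hence $|\tr A|^2\le|C_V(a)|$, $|\tr B|^2\le|C_V(b)|$ and $|\tr AB|=1$. Also $\tr A=0$ if $az\in a^E$. Each hypothesis therefore gives a contradiction.
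\end{proof}

\section{Classical groups}

Call $X\in\GL_m(q)$, $m\geq2$, \emph{admissible} if $X\oplus X^{-1}$ has $2m$ distinct eigenvalues. An element of $\F_{q^m}^\times$ is admissible if its order exceeds $q^{m/2}+1$. For odd $m$, every irreducible matrix is admissible. We write
$$\widehat X=\diag(X,I,X^{-T})$$
for the corresponding element of a classical group, where the outer blocks act on dual totally singular subspaces and $I$ is an identity matrix of size $0$, $1$ or $2$.

\begin{lem}\label{SL3}
Let $q$ be odd and let $X\in\SL_3(q)$ be irreducible. In $\SL_3(q)$, $X$ is a product of two regular unipotent elements, and also of a regular unipotent element and an involution.
\end{lem}

\begin{proof}
Let $J$ be the lower triangular unipotent Jordan block. Let $B$ be upper triangular with diagonal $(d_1,d_2,d_3)$, and put $\alpha=B_{12}$, $\beta=B_{23}$, $\gamma=B_{13}$. The characteristic polynomial of $J^{-1}B$ is
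$$(t-d_1)(t-d_2)(t-d_3)+\beta t(t-d_1)+\alpha t(t-d_3)-\gamma t^2.$$
We obtain every monic cubic with constant term $-1$ from the diagonal $(1,1,1)$ with $\alpha\beta\ne0$, and also from the diagonal $(1,-1,-1)$ with $\beta=0$.
\end{proof}

We embed $\AAA_5$ in $\SL_4(3)$ by the deleted permutation module. Its involutions are then conjugate to $\diag(1,1,-1,-1)$. Its elements of order $3$ have Jordan type $(3,1)$, and its elements of order $5$ are irreducible.

\begin{lem}\label{orth}
Let $q$ be odd.
\begin{enumerate}[\rm(i)]
\item Let $m$ be even and $r=q^{m/2}$. Let $X\in\F_{r^2}^\times$ have order $(r^2-1)/2$ with $r\ge5$, or order $(r^2-1)/4$ with $r\ge9$. Then $X$ is admissible, and $\widehat X$ is $\PSL_2(r)$-good in $\Omega_{2m}^+(q)$.
\item Put $H=\PSL_2(q)$ if $q\ge5$, and $H=\AAA_5$ if $q=3$. If $X\in\SL_3(q)$ is irreducible, then $\widehat X$ is $H$-good in $\Omega_7(q)$.
\item If $X\in\SL_5(3)$ has order $11$, then $\widehat X$ is $\AAA_5$-good in $\Omega_{11}(3)$.
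\end{enumerate}
\end{lem}

\begin{proof}
(i) The element $X$ is a square whose order exceeds $r+1$ and $2(r-1)$. Taking $\alpha^2=X^{r+1}$, we get
\begin{equation}\label{ab}
X=\alpha\beta,\qquad\alpha\in\F_r^\times\smallsetminus\{\pm1\},\quad\beta^{r+1}=1,\quad\beta^4\ne1.
\end{equation}
Thus $\beta\in\SL_2(r)$ is non-central, semisimple and of non-zero trace. The tensor product map $\SL_2(r)\times\SL_2(r)\to\Omega_4^+(r)\le\Omega_{2m}^+(q)$ sends $(\diag(\alpha,\alpha^{-1}),\beta)$ to $\widehat X$. Apply Lemma~\ref{SL2}(ii).

For (ii) and (iii), let $m=3$ or $5$ respectively, and fix $a,b\in H\smallsetminus\{1\}$.

Suppose first that $a,b$ are both involutions. Regard $X$ as an element of $\F_{q^m}^\times$, and give $\F_{q^m}\oplus\F_{q^m}$ the quadratic form $\mathrm{Tr}(uv)$. The maps
\begin{equation}\label{sigma}
\sigma_c(u,v)=(cv,c^{-1}u),\qquad c\in\F_{q^m}^\times,
\end{equation}
are involutory isometries whose $(-1)$-eigenspace has dimension $m$, and $\sigma_{\mu c}\sigma_c=\widehat\mu$. The spinor norm of $\widehat\mu$ is $\det\mu$, so both spinor norms occur among the $\sigma_c$. We extend $\sigma_c$ by $-1$ on the remaining line and choose $c$ so that the result lies in $\Omega_{2m+1}(q)$. Then $\widehat X$ is a product of two involutions of $\Omega_{2m+1}(q)$ whose $(-1)$-eigenspaces have dimension $m+1$.

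All such involutions are conjugate in the orthogonal group, since the spinor norm determines the type of the eigenspace. So it suffices to find one of them in an image of $H$. For $q\ge5$ use $H\cong\Omega_3(q)\le\SL_3(q)\le\Omega_7(q)$. For $q=3$ and $m=3$ use $\AAA_5\le\Omega_3(9)\le\Omega_7(3)$. For $m=5$ use the diagonal embedding of $\AAA_5$ in $\Omega_3(9)\times\Omega_4^-(3)\le\Omega_{11}(3)$.

Now suppose that $a,b$ are not both involutions. In (ii), embed $H$ in $\SL_3(q)$ as above if $q\ge5$, and in $\SL_4(3)$ if $q=3$. It suffices to show that $X$, respectively $X\oplus1$, is an $(a,b)$-product in this group, since $\Lambda^2\colon\SL_4(3)\to\Omega_6^+(3)$ sends $X\oplus1$ to $\widehat X$. If one of $a,b$, say $a$, is regular semisimple, apply Proposition~\ref{GL}(ii) to $a^{-1}$ and $X$ (or $X\oplus1$), with $M=b$. Otherwise each of $a,b$ is conjugate to an involution or a regular unipotent element of $\SL_3(q)$, and Lemma~\ref{SL3} applies.

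In (iii), use $\AAA_5\le\PSL_2(11)\le\AAA_{11}\le\Omega_{11}(3)$. By Lemma~\ref{SL2}(iii), an $11$-cycle is an $(a,b)$-product. It has the same characteristic polynomial as $\widehat X$, and its two $5$-dimensional constituents are totally singular. So it is conjugate to $\widehat X$ in the orthogonal group.
\end{proof}

\begin{thm}\label{classical}
Every simple classical group has characteristic covering number at most $4$.
\end{thm}

\begin{proof}
By Lemma~\ref{known} and the usual isomorphisms, including $\SL_4(2)\cong\AAA_8$ and $\SU_4(2)\cong\PSp_4(3)$, it suffices to treat $G/Z(G)$ for the following groups $G$.
\begin{enumerate}
\item[(I)] $\Sp_{2m}(q)$, $\SL_{2m}(q)$, $\SU_{2m}(q)$; and $\SL_{2m+1}(q)$, $\SU_{2m+1}(q)$, $\Omega^\pm_{2m+2}(q)$ with $q$ even. Here $(m,q)\ne(2,2)$.
\item[(II)] $\Omega_{2m+1}(q)$, $\SL_{2m+1}(q)$, $\SU_{2m+1}(q)$, $\Omega^\pm_{2m+2}(q)$ with $q$ odd. Here $(m,q)\ne(2,3)$.
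\item[(III)] $\SL_5(q)$ and $\SU_5(q)$ with $q\le3$.
\end{enumerate}
Throughout $m\ge2$, and $m\ge3$ for the orthogonal groups.

There is a natural homomorphism to $G/Z(G)$ from $\PSp_{2m}(q)$ in (I), and from $\Omega_{2m+1}(q)$ in (II). For admissible $X$ it takes $\widehat X$ to $\widehat X$, which is regular semisimple in $G$. Let $\cX$ be the set of admissible $X\in\GL_m(q)$ for which $\widehat X$ is a good element of $\PSp_{2m}(q)$, respectively $\Omega_{2m+1}(q)$.

We apply Lemma~\ref{levi}(ii) with $z=1$. For the linear groups take $L=G$ and the matrices $\widehat X$. For $\Omega_{2m+2}^+(q)$ take $L_0=\SL_{m+1}(q)$ and the matrices $X\oplus1$. These matrices are reducible, so it suffices that $\cX\ne\emptyset$. For the other groups, let $L$ stabilize a pair of dual totally singular $m$-spaces, so that $L_0=\SL_m(q)$ or $\SL_m(q^2)$. It is thus enough to show that $\cX$ is rich in $\GL_m(q^2)$, and also in $\GL_m(q)$ unless $m=2$ in (II). Below, (a), (b) and (c) refer to Proposition~\ref{rich}.

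\case{(I)} The split torus of $\SL_2(q^m)\le\Sp_{2m}(q)$ and Lemma~\ref{SL2}(i) show that $\cX$ contains every admissible irreducible matrix. If $m\ge3$, then $\cX$ is rich in $\GL_m(q)$ by (c) with $A=\F_{q^m}^\times$. If $m=2$, then $q\ge3$, and at least four elements of $\F_{q^2}\smallsetminus\F_q$ have as norm a given generator of $\F_q^\times$. They are admissible, so (b) applies.

Now consider $\GL_m(q^2)$. If $m$ is even, irreducible matrices over $\F_q$ become reducible, and (a) applies. If $m$ is an odd prime, apply (b) to $X$ and $X^{-1}$ for an irreducible $X\in\SL_m(q)$. If $m$ is odd and composite, with prime divisor $\ell$, let $X$ be the direct sum of generators of $\F_{q^\ell}^\times$ and $\F_{q^{m-\ell}}^\times$. Then $X\in\cX$ by Lemma~\ref{SL2}(ii), applied to $\SL_2(q^\ell)\times\SL_2(q^{m-\ell})\le\Sp_{2m}(q)$. So (a) applies.

\case{(II)} Let $m$ be even. By Lemma~\ref{orth}(i), $\cX$ contains an irreducible matrix, so (a) applies over $\F_{q^2}$. If $m\ge4$, the same lemma shows that (c) applies over $\F_q$, with $A$ the group of squares in $\F_{q^m}^\times$.

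If $m=3$ or $(m,q)=(5,3)$, take $X$ as in Lemma~\ref{orth}(ii) or (iii). Then (b) applies to $X$ and $X^{-1}$ over both fields.

For the other odd $m$, write $m=m_0+m_1$ with $m_1>0$. Here $m_0=3$ if $q\ge5$, while $m_0\in\{3,5\}$ and $4\mid m_1$ if $q=3$. The group $H$ of Lemma~\ref{orth}(ii) lies in $\PSL_2(q^{m_1/2})$. So that lemma gives irreducible admissible matrices $X_0,X_1$ such that $\widehat X_0\in\Omega_{2m_0+1}(q)$ and $\widehat X_1\in\Omega^+_{2m_1}(q)$ are both $H$-good. As $m_0\ne m_1$, we have $X_0\oplus X_1\in\cX$, and (a) applies over both fields.

\case{(III)} The permutation matrix of a $5$-cycle in $\AAA_5\cong\SL_2(4)$ is good. It is regular semisimple and reducible, which settles $\SL_5(q)$. In $\SU_5(q)$ take $L_0=\SL_2(q^2)$. The two classes of elements of order $5$ in $L_0$ both have characteristic polynomial $t^5-1$ on the natural module of $G$. They are thus $\mathrm{GU}_5(q)$-conjugate to the $5$-cycle, and (b) applies.
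\end{proof}

\section{Exceptional groups of Lie type}

We use the standard embeddings $G_2(q)\le{}^3D_4(q)$ and $F_4(q)\le E_6(q),{}^2E_6(q)$. The roots of the larger group restrict to roots of the smaller one, so regular semisimple elements remain regular.

We begin with a construction in $F_4(3)$. Write the roots as $\pm e_i\pm e_j$, $\pm e_i$ and $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$. The integral roots give a subgroup $\Spin_9(3)$, with central involution $\kappa$. It contains commuting subgroups $\SL_4(3)$, with roots $\pm e_i\pm e_j$ ($i,j\le3$), and $\SL_2(3)$, with roots $\pm e_4$. In both of them $-1=\kappa$. Let $\SL_3(3)\le\SL_4(3)$ have roots $e_i-e_j$ ($i,j\le3$). If $X\in\SL_3(3)$ has order $13$, the only roots which are trivial on $\kappa X$ are $\pm e_4$. Indeed, the other integral roots take values of order $13$, and the half-integral roots take values of even order.

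\begin{lem}\label{F43}
If $X\in\SL_3(3)$ has order $13$ and $u\in\SL_2(3)$ has order $3$, then $x=\kappa Xu$ is $\AAA_5$-good in $F_4(3)$.
\end{lem}

\begin{proof}
The following elements of $\Spin_9(3)$ lie in images of $\AAA_5$.
\begin{enumerate}
\item Both lifts of any involution of $\Omega_9(3)$ whose $(-1)$-eigenspace has dimension $4$. Indeed, up to automorphisms these lifts are $\pm\diag(1,1,-1,-1)\in\SL_4(3)$.
\item Any element of order $3$ whose image in $\Omega_9(3)$ has Jordan type $(3,3,3)$. These images form a single class of the orthogonal group, and the Steinberg module of $\PSL_2(9)\ge\AAA_5$ provides one of them. Involutions have trace $1$ on this module, so they lift to involutions by (1). Hence this $\AAA_5$ lifts to $\Spin_9(3)$.
\end{enumerate}
Note that (2) includes the product of a regular unipotent element of $\SL_3(3)$ and an element of order $3$ of $\SL_2(3)$. Fix $a,b\in\AAA_5\smallsetminus\{1\}$, and consider their orders.

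For orders $(2,2)$, the image of $u$ in $\Omega_3(3)$ is a product of two reflections. Combining these with the maps \eqref{sigma} for a suitable $c$, we write $x$ as a product of two elements as in (1).

For orders $(2,3)$, use Lemma~\ref{SL3} to write $X=a'b'$ with $a'$ an involution and $b'$ regular unipotent. Then $x=(\kappa a')(b'u)$.

For orders $(3,3)$, write $X=a'b'$ with both factors regular unipotent. In $\SL_2(3)$ we have $\kappa u=u_1u_2$ with $u_1,u_2$ of order $3$, since $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ is non-central of trace $-2$. Then $x=(a'u_1)(b'u_2)$.

Finally let $a$ have order $5$. By Proposition~\ref{GL}(ii), $\kappa X=a'b'$ with $\GL_4(3)$-conjugates $a',b'$ of $a,b$. Let $P$ be the product of the root subgroups whose $e_4$-coordinate is positive, and let $R$ be the product of those for the roots $e_4\pm e_i$. Both are normalized by $\SL_4(3)$. The group $E=P/R$ is extraspecial of order $3^9$, and its centre is the image of the root subgroup $U_{e_4}$. Moreover $V=E/Z(E)$ is the sum of the natural $\SL_4(3)$-module and its dual. So $C_V(\kappa X)=C_V(a')=0$ and $C_V(b')\ne V$.

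By Lemma~\ref{extra}, some element of $(a')^P(b')^P\subseteq P\kappa X$ is not $P$-conjugate to $\kappa X$. By coprime action it is conjugate to $\kappa Xu'$, where $1\ne u'\in C_P(\kappa X)=U_{e_4}$. This element is conjugate to $x$, because the centralizer of $\SL_3(3)$ is a short root $\SL_3(3)$, which contains $\GL_2(3)\geq\SL_2(3)$.
\end{proof}

The next proposition uses pairs of classes on which few characters are non-zero, as in \cite{MSW,GM}.

\begin{prop}\label{five}
If $G$ is one of the simple groups $G_2(3)$, ${}^3D_4(3)$, $F_4(2)$, $E_6(2)$, ${}^2E_6(2)$, then $\ccn(G)\le4$.
\end{prop}

\begin{proof}
Long root elements, and the short root elements of $F_4(2)$, lie in simple subgroups $\SL_3(q)$. By Lemma~\ref{known} they lie in $S_1(G)\cdots S_4(G)$ for all ample $S_i$. Let $g\ne1$ be any other element. By the Frobenius formula, it suffices to find good $x,y$ with
$$\Sigma:=\sum_{1\ne\chi\in\mathrm{Irr}(G)}\frac{|\chi(x)\chi(y)\chi(g)|}{\chi(1)}<1.$$

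For the first two groups, take $x,y$ of orders $13$ and $7$ in $\PSL_2(13)\le G_2(3)$ \cite{Atlas}. They are good by Lemma~\ref{SL2}(i),(iii). In $G_2(3)$ only the characters of degrees $64,64,729$ contribute to $\Sigma$. They satisfy $|\chi(x)\chi(y)|=1$ and $|\chi(g)|\le\chi(1)/8$ \cite{Atlas}, so $\Sigma\le3/8$.

In ${}^3D_4(3)$, the elements $x,y$ are regular and lie in maximal tori of coprime orders $13^2$ and $7^2$. So only unipotent characters contribute. By the tables in \cite{Sp,DM}, those which contribute are as follows.
$$\begin{array}{c|ccccc}
\chi(1)&219&3942&15768&159651&531441\\\hline
|\chi(x)\chi(y)|&4&3&3&4&1
\end{array}$$
The same tables give $|\chi(g)|\le12$ for the character of degree $219$, and $|C_G(g)|\le8\cdot3^{10}<688^2$. Hence
$$\Sigma\le\frac{48}{219}+688\Bigl(\frac3{3942}+\frac3{15768}+\frac4{159651}+\frac1{531441}\Bigr)<0.9.$$

For the last three groups, take $x$ of order $17$ in $\SL_2(16)\le\Sp_8(2)\le F_4(2)$, and $y$ of order $13$ in $\PSL_2(25)\le{}^2F_4(2)'\le F_4(2)$ \cite{Atlas}. Both are good. Each of $13$ and $17$ divides $|G|$ exactly once, so only characters of degree prime to $13\cdot17$ contribute. These are unipotent, since no non-trivial semisimple element of the dual group has centralizer order divisible by $13\cdot17$. By \cite[\S13.9]{Ca}, the non-trivial ones have the following degrees.
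$$\begin{array}{c|lll}
F_4(2)&142884,&142884,&2^{24}\\
E_6(2)&443548,&2^{12}\cdot443548,&2^{36}\\
{}^2E_6(2)&1828332,&2^{12}\cdot1828332,&2^{36}
\end{array}$$
The elements $x,y$ are regular, and their tori have Weyl groups of orders $8$ and $12$. So the values of unipotent characters at $x,y$ are integers of absolute value at most $3$. The listed degrees are $\pm1$ modulo $17$ and modulo $13$, whence $|\chi(x)\chi(y)|=1$.

In $F_4(2)$ we have $|C_G(g)|<2^{30}$ \cite{Atlas}, so $\Sigma<2^{16}/142884+2^{-9}<1$. In the other two groups $|C_G(g)|<2^{48}$. For unipotent $g$ this follows from \cite[Table 22.2.3]{LS}, and otherwise $|C_G(g)|\le3|\Omega_{10}^-(2)|$. For the smallest of the three characters we use Gluck's bound $|\chi(g)|\le\frac{19}{20}\chi(1)$, valid for all non-trivial $\chi$ and $g$ in a simple group of Lie type \cite{Gl}. The second degree exceeds $2^{30}$. Thus $\Sigma<\frac{19}{20}+2^{-6}+2^{-12}<1$.
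\end{proof}

\begin{thm}\label{exceptional}
Every simple group of exceptional Lie type has characteristic covering number at most $4$.
\end{thm}

\begin{proof}
We go through the groups not covered by Lemma~\ref{known} or Proposition~\ref{five}, working in the simply connected version $G$. Again (a), (b) and (c) refer to Proposition~\ref{rich}.

\case{${}^2G_2(q)$, $q\ge27$} An element of order $(q-1)/2$ in $\PSL_2(q)\le G$ is good. It is regular and lies in a maximally split torus \cite{W}. Apply Lemma~\ref{levi}(i) with $L$ equal to this torus.

\case{${}^2F_4(q)$, $q\ge8$} Take $L=\SL_2(q)\times\langle z\rangle$, with $z$ of order $q-1$. Let $\cX$ be the set of elements of order $q+1$ in $\SL_2(q)$, which is rich by (b). By the classification of tori and semisimple classes in \cite{Sh}, the elements of order $q^2-1$ in $G$ are regular and generate conjugate maximal tori. One such torus lies in $\SL_2(q^2)\le\Sp_4(q)\le G$ \cite[Table 5.1]{LSS}. So $zX$ is good for all $X\in\cX$, and Lemma~\ref{levi}(ii) applies.

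\case{$G_2(q)$ and ${}^3D_4(q)$, $q\ge4$} Let $L_0=\SL_2(q)$ belong to the long simple root. In $G_2(q)$ it commutes with a short root $\SL_2(q)$ having the same centre. In the latter take $z=\diag(\alpha,\alpha^{-1})$ with $\alpha\ne\pm1$. Let $\cX$ be the set of irreducible elements of $L_0$ with non-zero trace, which is rich by (b). For $X\in\cX$, the element $zX$ is good by Lemma~\ref{SL2}(ii). If $X$ has eigenvalues $\beta^{\pm1}$, the root values of $zX$ are $\alpha^{\pm2}$, $\beta^{\pm2}$, $\alpha^{\pm1}\beta^{\pm1}$ and $\alpha^{\pm3}\beta^{\pm1}$. None is $1$, since $\beta\notin\F_q$. So Lemma~\ref{levi}(ii) applies.

\case{$F_4(q)$, $E_6(q)$ and ${}^2E_6(q)$, $q\ge4$} In the central product $\Sp_6(q)\ast\SL_2(q)\le F_4(q)$, take $z=\diag(\alpha,\alpha^{-1})\in\SL_2(q)$ with $\alpha\ne\pm1$. Let $X\in\SL_3(q)$ be irreducible of order $q^2+q+1$, with eigenvalues $\lambda_i$. As $\widehat X$ is a split element of $\SL_2(q^3)\le\Sp_6(q)$, the element $z\widehat X$ is good by Lemma~\ref{SL2}(ii). It is regular, because $X$ is admissible and the roots outside $C_3$ take the values $\alpha^{\pm2}$, $\alpha^{\pm1}$, $\alpha^{\pm1}\lambda_i^{\pm1}$ and $\alpha^{\pm1}\lambda_i^{\pm2}$.

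Now apply Lemma~\ref{levi}(ii). For $F_4(q)$ and ${}^2E_6(q)$, take $L_0=\SL_3(q)\le\Sp_6(q)$ and $L_0=\SL_3(q^2)\le\SU_6(q)$ respectively, with $\cX=\{X,X^{-1}\}$, and use (b). For $E_6(q)$ take $L_0=\SL_6(q)$ with $\cX=\{\widehat X\}$, and use (a).

\case{$F_4(3)$, $E_6(3)$ and ${}^2E_6(3)$} The roots $e_i-e_j$ ($i,j\le3$) and $\pm e_4$ form a Levi subsystem of $F_4$. The corresponding Levi subgroup of $G$ has $L_0=\SL_3(3)\times L_1$, where $L_1$ is $\SL_2(3)$, $\SL_2(3)^2$ or $\SL_2(9)$ respectively. Let $l=(l_0,l_1)$ be as in \eqref{gauss}. By (b), $l_0=XY^{-1}$ with $X,Y$ of order $13$. Every element of a root subgroup is a quotient of two non-trivial ones. Hence $l_1=u_1u_2^{-1}$, where $u_1,u_2$ are unipotent and non-trivial in each factor of $L_1$.

Inner automorphisms of $L_1$, and diagonal automorphisms of $G$ which fix $\SL_3(3)$ pointwise, take $u_1$ and $u_2$ to the element $u$ of Lemma~\ref{F43}. So $x=\kappa Xu_1$ and $y=\kappa Yu_2$ are good, and $l=xy^{-1}$. Every root which is trivial on $\kappa X$ or on $\kappa Y$ belongs to $L$. Thus Lemma~\ref{levi}(i) applies.

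\case{$E_n(q)$, $n=7,8$} Take a Levi subgroup with $L_0=\SL_n(q)$. Let $A\le\F_{q^n}^\times$ be the group of elements of norm $1$, and let $\cX$ consist of the generators of $A$ and of $A^2$. These are irreducible, and $\cX$ is rich by (c). Up to inversion, the value at $X\in\cX$ of a root outside $L$ is a product of one, two or three distinct eigenvalues of $X$. It is therefore Galois conjugate to $X^k$, where $0<k\le1+q+\cdots+q^{n-2}<|A|/2$. So $X$ is regular in $G$. By Lemma~\ref{levi}(ii), it remains to show that $X$ is good.

If $n=7$, then $X$ has odd order and lies in a maximal torus of order $q^7-1$. Such tori are conjugate, since they correspond to the elements of order $7$ in the Weyl group. The simple group has a subgroup $\PSL_2(q^7)$ of maximal rank \cite[Table 5.1]{LSS}, which contains the odd part of such a torus. Now use Lemma~\ref{SL2}(i).

If $n=8$, take as roots the vectors $\pm e_i\pm e_j$, and the vectors $\frac12(\pm e_1\pm\cdots\pm e_8)$ with an odd number of minus signs. The roots with coordinate sum $0$ are the $e_i-e_j$, and we take these for $L$. The integral roots give a homomorphism $\Spin_{16}^+(q)\to G$. The Levi subgroup of $\Spin_{16}^+(q)$ with roots $e_i-e_j$ consists of the pairs $[Y,\delta]\in\GL_8(q)\times\F_q^\times$ with $\det Y=\delta^2$, and $L_0$ is the image of the pairs $[Y,1]$. All roots are trivial on $[-1,-1]$, so this pair maps to $1$ in $G$.

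Put $r=q^4$, and let $N$ be the norm from $\F_r$ to $\F_q$. The tensor product map $\SL_2(r)^2\to\Omega_{16}^+(q)$ comes from a simply connected algebraic group, so it lifts to $\Spin_{16}^+(q)$. The lift sends $(\diag(\alpha,\alpha^{-1}),\beta)$ to $[\alpha\beta,N(\alpha)]$. In particular it kills $(-1,-1)$. Our $X$ is a square of order greater than $2r$, so it has a factorization \eqref{ab}. As $\det X=1$, we have $\epsilon:=N(\alpha)=\pm1$. Then $(\diag(\alpha,\alpha^{-1}),\epsilon\beta)$ maps to $[\epsilon X,\epsilon]$, which has the same image in $G$ as $[X,1]$. So $X$ is good by Lemma~\ref{SL2}(ii).
\end{proof}

\section{Proofs of the main results}

By the classification of finite simple groups, Theorem A follows from Lemma~\ref{known} and Theorems \ref{classical} and \ref{exceptional}. Corollary B is the special case $S_i(G)=w_i(G)$.

For Theorem C we prescribe the values of a word by the method of \cite{KaN,Lu}, and then adjust the word to make it ample.

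\begin{proof}[Proof of Theorem C]
The group $G=\SU_3(3)=\PSU_3(3)$ has exponent $168$. Its non-solvable subgroups are $G$ itself and a class of subgroups $\PSL_2(7)$ \cite{Atlas}. Let $F$ be free on $x,y$. Let $N_1,\ldots,N_k$ be the distinct kernels of the homomorphisms $F\to G$ with non-solvable image. Let $N_0$ be the intersection of $[F,F]$ with the kernels of those with solvable image. The groups $F/N_i$ ($i\geq1$) are simple, so $F$ maps onto their direct product. So does $N_0$, because $F/N_0$ is solvable.

Choose $w_0\in N_0$ which maps to an involution in each of $F/N_1,\ldots,F/N_k$, and put $w=w_0x^{168}$. Every value of $w$ on $G$ has order at most $2$, and $w$ is not an identity of $\PSL_2(7)$.

Suppose that $w$ is an identity of some simple group. Then it is an identity of a minimal simple group $H$. Since $w(x,1)=x^{168}$, the exponent of $H$ divides $168$. The only such group in Thompson's list of minimal simple groups \cite{Th} is $\PSL_2(7)$, a contradiction.

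It remains to show that a transvection $\tau\in G$ is not a product of at most three involutions. An involution which inverts a transvection $v\mapsto v+c(v,e)e$ must send $e$ to $\pm e$, and so it commutes with the transvection. Hence no transvection is inverted by an involution. In particular, $\tau$ is not a product of at most two involutions.

Suppose that $\tau=t_1t_2t_3$ with involutions $t_i$. The $(-1)$-eigenspace of $t_1$ is a plane, so it meets the fixed plane of $\tau$ non-trivially. Thus $t_2t_3=t_1\tau$ has the eigenvalue $-1$. As $t_2t_3$ is real and has determinant $1$, its eigenvalues are $1,-1,-1$. If it is semisimple, it is an involution, and $\tau$ is a product of two involutions. Otherwise $(t_2t_3)^2$ is a transvection inverted by $t_2$. Both cases are impossible.
\end{proof}

\begin{thebibliography}{GLOST}

\bibitem[AH]{AH} Z. Arad and M. Herzog (eds.), \emph{Products of Conjugacy Classes in Groups}, Lecture Notes in Math. 1112, Springer, 1985.

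\bibitem[BN]{BN} F. B\"unger and K. Nielsen, A matrix-decomposition theorem for $\GL_n(K)$, \emph{Linear Algebra Appl.} 298 (1999), 39--50.

\bibitem[Ca]{Ca} R. W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem[Co]{Co} S. D. Cohen, Primitive elements and polynomials with arbitrary trace, \emph{Discrete Math.} 83 (1990), 1--7.

\bibitem[Atlas]{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem[DM]{DM} D. I. Deriziotis and G. O. Michler, Character table and blocks of finite simple triality groups ${}^3D_4(q)$, \emph{Trans. Amer. Math. Soc.} 303 (1987), 39--70.

\bibitem[EG]{EG} E. W. Ellers and N. Gordeev, On the conjectures of J. Thompson and O. Ore, \emph{Trans. Amer. Math. Soc.} 350 (1998), 3657--3671.

\bibitem[Gl]{Gl} D. Gluck, Character value estimates for non-semisimple elements, \emph{J. Algebra} 155 (1993), 221--237; Sharper character value estimates for groups of Lie type, \emph{J. Algebra} 174 (1995), 229--266.

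\bibitem[Gow]{Gow} R. Gow, Commutators in finite simple groups of Lie type, \emph{Bull. London Math. Soc.} 32 (2000), 311--315.

\bibitem[GLOST]{GLOST} R. M. Guralnick, M. W. Liebeck, E. A. O'Brien, A. Shalev and P. H. Tiep, Surjective word maps and Burnside's $p^aq^b$ theorem, \emph{Invent. Math.} 213 (2018), 589--695.

\bibitem[GM]{GM} R. M. Guralnick and G. Malle, Products of conjugacy classes and fixed point spaces, \emph{J. Amer. Math. Soc.} 25 (2012), 77--121.

\bibitem[Hu]{Hu} J. E. Humphreys, Defect groups for finite groups of Lie type, \emph{Math. Z.} 119 (1971), 149--152.

\bibitem[KaN]{KaN} M. Kassabov and N. Nikolov, Words with few values in finite simple groups, \emph{Q. J. Math.} 64 (2013), 1161--1166.

\bibitem[LST1]{LST1} M. Larsen, A. Shalev and P. H. Tiep, The Waring problem for finite simple groups, \emph{Ann. of Math.} 174 (2011), 1885--1950.

\bibitem[LST2]{LST2} M. Larsen, A. Shalev and P. H. Tiep, Characteristic covering numbers of finite simple groups, \emph{Math. Ann.} 388 (2024), 167--189. Numbering follows arXiv:2101.02682.

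\bibitem[Lev]{Lev} A. Lev, Products of cyclic similarity classes in the groups $\GL_n(F)$, \emph{Linear Algebra Appl.} 202 (1994), 235--266.

\bibitem[LWZ]{LWZ} J. Liao, L. Wang and J. Zhang, Thompson's conjecture for finite simple groups of Lie type over small fields, arXiv:2608.17891.

\bibitem[LOST]{LOST} M. W. Liebeck, E. A. O'Brien, A. Shalev and P. H. Tiep, The Ore conjecture, \emph{J. Eur. Math. Soc.} 12 (2010), 939--1008.

\bibitem[LSS]{LSS} M. W. Liebeck, J. Saxl and G. M. Seitz, Subgroups of maximal rank in finite exceptional groups of Lie type, \emph{Proc. London Math. Soc.} 65 (1992), 297--325.

\bibitem[LS]{LS} M. W. Liebeck and G. M. Seitz, \emph{Unipotent and Nilpotent Classes in Simple Algebraic Groups and Lie Algebras}, Amer. Math. Soc., 2012.

\bibitem[Lu]{Lu} A. Lubotzky, Images of word maps in finite simple groups, \emph{Glasg. Math. J.} 56 (2014), 465--469.

\bibitem[Mac]{Mac} A. M. Macbeath, Generators of the linear fractional groups, \emph{Proc. Sympos. Pure Math.} 12, Amer. Math. Soc., 1969, 14--32.

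\bibitem[M]{M} A. J. Malcolm, The involution width of finite simple groups, \emph{J. Algebra} 493 (2018), 297--340.

\bibitem[MSW]{MSW} G. Malle, J. Saxl and T. Weigel, Generation of classical groups, \emph{Geom. Dedicata} 49 (1994), 85--116.

\bibitem[O]{O} S. Yu. Orevkov, Products of conjugacy classes in finite unitary groups $GU(3,q^2)$ and $SU(3,q^2)$, \emph{Ann. Fac. Sci. Toulouse Math.} 22 (2013), 219--251.

\bibitem[Sh]{Sh} K. Shinoda, The conjugacy classes of the finite Ree groups of type $(F_4)$, \emph{J. Fac. Sci. Univ. Tokyo} 22 (1975), 1--15.

\bibitem[Sp]{Sp} N. Spaltenstein, Caract\`eres unipotents de ${}^3D_4(\F_q)$, \emph{Comment. Math. Helv.} 57 (1982), 676--691.

\bibitem[Th]{Th} J. G. Thompson, Nonsolvable finite groups all of whose local subgroups are solvable, \emph{Bull. Amer. Math. Soc.} 74 (1968), 383--437.

\bibitem[W]{W} H. N. Ward, On Ree's series of simple groups, \emph{Trans. Amer. Math. Soc.} 121 (1966), 62--89.

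\end{thebibliography}

\end{document}
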